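\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{times,amsmath,amssymb,enumitem,geometry}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),leftmargin=*}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Law}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\ud}{\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\rr}{\mathfrak r}
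\newcommand{\nn}{\mathsf n}
\allowdisplaybreaks

\title[Wasserstein stability of BSDEs]{Wasserstein stability of BSDEs and of backward propagation of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a logarithmic factor, the modulus of continuity of a BSDE with respect to the law of its driving noise. If two centred random walks with $n$ steps are at distance $\eps$ in the ordinary $1$-Wasserstein distance for the uniform norm, then the value functions of any system of BSDEs with Lipschitz, path-dependent data differ by at most $C\eps\log^6(3n/\eps)$. The coupling may anticipate. The walks need an exponential moment, but they may be degenerate, have jumps and be far from Gaussian. For every pair of walks the bound is optimal up to the logarithm. Strong approximation theorems therefore pass from the noise to the backward equation. We deduce rates for the stability of backward propagation of chaos with a general L\'evy limit, for McKean--Vlasov BSDEs under a change of L\'evy process, and for non-convex mean-field control.
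\end{abstract}

\maketitle

\section{Introduction}

Backward propagation of chaos is the convergence of a system of $N$ interacting backward stochastic differential equations (BSDEs) to independent copies of a McKean--Vlasov BSDE; see \cite{BDLP,LT,PST1}, and \cite{GHW} for sharp rates in $N$. Papapantoleon, Saplaouras and Theodorakopoulos \cite{PST2} proved that this property is stable: the driving martingales, which have independent increments, may be approximated while $N$ grows. Their theorem continues the stability theory of \cite{BDM1,BDM2,MPS,PPS} and, like that theory, it is qualitative. Their motivation is the numerical solution of mean-field problems, and they name rates of convergence as the next step.

Donsker's theorem already shows the difficulty. The coupling of Koml\'os, Major and Tusn\'ady \cite{KMT} keeps a random walk within $n^{-1/2}\log n$ of a Brownian motion. It anticipates, however, so the two processes are not martingales in a common filtration and the usual BSDE estimates do not apply. In general, problems that involve conditional expectations are discontinuous for the ordinary Wasserstein distance, and one uses the larger adapted distance instead \cite{BBPSZ}. For independent increments, convergence of the processes does imply convergence of the filtrations \cite{CMS}, but this comes without a rate.

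The known rates rely on extra structure. For scalar Markovian equations and the simple random walk, the Skorokhod embedding gives $n^{-1/4}$ \cite{GLL}, and the associated PDE gives $n^{-1/2}$ \cite{BGGL}. Djehiche, Geiss, Geiss, Labart and Nyk\"anen \cite{DGGLN} extend the latter, up to logarithms, to mean-field equations, and record the path-dependent case as open. Markovian schemes in higher dimension are studied in \cite{Tan}. Liu, Papapantoleon and Saplaouras \cite{LPS} find the optimal rate when the small jumps of a L\'evy process are deleted; there one filtration is immersed in the other.

We prove one inequality which needs none of these structures. Let $h=1/n$, let $\Delta=(\Delta_1,\dots,\Delta_n)$ be i.i.d.\ centred steps in $\R^p$ with law $\nu$, and consider the $\R^d$-valued equation
\begin{equation}\label{eq:disc}
\begin{gathered}
Y_n=\xi(\Delta),\qquad Y_j=\bar Y_j+hf_j\big(\Delta_{\le j},\bar Y_j,Z_j,\Law(\bar Y_j)\big),\\
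\bar Y_j=\E_j[Y_{j+1}],\qquad Z_j=h^{-1}\E_j[Y_{j+1}\Delta_{j+1}^\top].
\end{gathered}
\end{equation}
Here $\Delta_{\le j}$ denotes the first $j$ steps, and $\xi,f_j$ are Lipschitz for the uniform norm of the walk. For generators without the law argument, Theorem~\ref{thm:main} gives, for any two step laws with a suitable exponential moment,
\begin{equation}\label{eq:KR}
\eps\ \le\ \sup_{\xi,f}\big|Y_0^{\nu^0}-Y_0^{\nu^1}\big|\ \le\ C\eps\log^6(3n/\eps).
\end{equation}
The supremum is over $1$-Lipschitz data, and $\eps\le1$ is the ordinary $1$-Wasserstein distance between the two walks. The lower bound is the Kantorovich--Rubinstein theorem, which is the case $f=0$. The upper bound says that nonlinear backward equations separate two walks hardly better than expectations do.

The stability of backward propagation of chaos then follows, with a rate, along the route of Table~\ref{tab}. As two instances, path-dependent systems in any dimension satisfy Donsker's theorem at the rate $n^{-1/2}\log^7n$, and replacing the jumps smaller than $r$ of a real L\'evy process by a Brownian motion costs $r\log^7(1/r)$, whatever the Blumenthal--Getoor index.

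\begin{table}[ht]
\centering
\begin{tabular}{l|l|l}
passage & error & result\\ \hline
$N$ players $\to$ McKean--Vlasov, same walk & $\delta_N+e_N$ & Proposition~\ref{prop:chaos}\\
walk $\to$ increments of the L\'evy process & $\eps\log^6(3n/\eps)$ & Corollary~\ref{cor:MV}\\
discrete time $\to$ continuous time & $\varpi_n+r_n\log^2(3n)$ & Proposition~\ref{prop:disc}
\end{tabular}
\smallskip
\caption{The three passages in the proof of Theorem~\ref{thm:chaos}.}\label{tab}
\end{table}

The proof of \eqref{eq:KR} rests on two ideas. First, we interpolate between the walks by letting the sign of a branching random walk on the dyadic tree choose the law of each step. On every dyadic interval, the derivative of the interpolating law is then a difference of two typical laws at distance $O(\eps)$. Second, rearranging the path inside an interval changes the value function only through the displacement of the endpoint, up to errors which are square summable over the intervals (Lemma~\ref{lem:key}). This replaces the smoothness that a PDE would provide. The dyadic organization goes back to \cite{KMT}, and the linearization by an adjoint process to \cite{EPQ}. Lemma~\ref{lem:key} is related in spirit to the $\mathbb L^2$-regularity of Zhang \cite{Zh} and the decoupling of Geiss and Ylinen \cite{GY}.

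In contrast to \cite{PST2}, we assume stationary increments; without this, \eqref{eq:KR} is false (Remark~\ref{rem:sharp}). We estimate $Y$ pathwise, but $Z$ only through its laws. We do not claim that the power of the logarithm is optimal.

Section~\ref{sec:pre} fixes the notation and Section~\ref{sec:set} the assumptions. Section~\ref{sec:stab} states the results and reduces them to auxiliary ones, which are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}

We fix $p,d\in\mathbb N$ and $L\ge1$. Constants $C$ depend only on $p,d,L$ unless stated otherwise. Vectors and matrices carry the Euclidean norm. We write $\mu\phi=\int\phi\,\ud\mu$ and $\sd_\mu(\phi)=\|\phi-\mu\phi\|_{\mathbb L^2(\mu)}$. In a discrete filtration, $\E_j$ and $\sd_j$ are the conditional expectation and standard deviation.

\subsection{Blocks and Wasserstein distances}
A \emph{block} is a finite sequence $x=(x_1,\dots,x_j)$ of steps. Put
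\[
\Sigma x=x_1+\dots+x_j,\qquad \|x\|=\max_{i\le j}|x_1+\dots+x_i|,
\]
and write $xy$ for concatenation. Then $\|xy-x'y\|=\|x-x'\|$ and $\|xy-xy'\|=\|y-y'\|$. The Wasserstein distances $\W_1,\W_2$ between laws of blocks refer to this norm, and all couplings are allowed.

\subsection{Step laws}
Let $\mathscr M_n$ be the convex set of centred laws $\nu$ on $\R^p$ with
\[
\int|y|^2\mathrm e^{|y|/L}\,\nu(\ud y)\le Lh,\qquad h=1/n.
\]
Such a law satisfies $\int \mathrm e^{v\cdot y}\nu(\ud y)\le1+Ch$ for $|v|\le1/L$. By Doob's inequality, a block $P$ of $\tau n\le n$ independent steps with laws in $\mathscr M_n$ satisfies
\begin{equation}\label{eq:mom}
\E\|P\|^2\le C\tau,\qquad \E\,\mathrm e^{\|P\|/C}\le C.
\end{equation}
The same holds for mixtures of such blocks. We set $D_\nu\psi=h^{-1}\int\psi(y)y^\top\nu(\ud y)$, so that
\begin{equation}\label{eq:D}
|D_\nu\psi|\le C\min\{h^{-1/2}\sd_\nu(\psi),\ \Lip(\psi)\}.
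\end{equation}

\subsection{An a priori estimate}
We use the classical BSDE estimate in the following form.

\begin{lemma}\label{lem:apriori}
Let $K\tau\le1$. Let $V_0,\dots,V_K$ and $a_0,\dots,a_{K-1}\ge0$ be adapted and square integrable, with $V$ valued in a Euclidean space. If
\[
|V_j-\E_jV_{j+1}|\le c\big(\tau|\E_jV_{j+1}|+\sqrt\tau\,\sd_j(V_{j+1})+\tau a_j\big)
\]
for all $j<K$, then, with $C$ depending only on $c$,
\[
\E\max_j|V_j|^2+\E\sum_j\sd_j(V_{j+1})^2\le C\,\E\Big[|V_K|^2+\tau\sum_ja_j^2\Big].
\]
\end{lemma}

\begin{proof}
If $12c^2\tau\le1$, Young's inequality gives
\[
|V_j|^2+\tfrac12\sd_j(V_{j+1})^2\le(1+C\tau)\E_j|V_{j+1}|^2+\tau a_j^2,
\]
and Gronwall's lemma yields the claim with the maximum outside the expectation. Otherwise $K\le12c^2$, and the same follows by backward induction. Finally, apply Doob's inequality to $|V_j|\le\E_j[|V_K|+\sum_i|V_i-\E_iV_{i+1}|]$.
\end{proof}

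\section{Setting}\label{sec:set}

In discrete time we use the following assumptions.
\begin{enumerate}[label=\textbf{(B\arabic*)}]
\item\label{B1} The steps are i.i.d.\ with a law in $\mathscr M_n$.
\item\label{B2} The maps $\xi:(\R^p)^n\to\R^d$ and $f_j:(\R^p)^j\times\R^d\times\R^{d\times p}\times\mathscr P_2(\R^d)\to\R^d$, $0\le j<n$, are $L$-Lipschitz in each argument, for $\|\cdot\|$ on blocks and $\W_2$ on measures.
\end{enumerate}
The recursion \eqref{eq:disc} is explicit. Its solution is $Y_j=u_j^\nu(\Delta_{\le j})$, where the \emph{value functions} are
\begin{equation}\label{eq:u}
u_n^\nu=\xi,\qquad u_j^\nu(x)=\nu\psi+hf_j\big(x,\nu\psi,D_\nu\psi,\Law(\bar Y_j)\big)\quad\text{with }\psi=u_{j+1}^\nu(x\,\cdot).
\end{equation}
They are $C$-Lipschitz, by Lemma~\ref{lem:scheme} below.

The mean-field system is driven by $N$ independent copies $\Delta^i$ of $\Delta$, in their joint filtration. Given square-integrable terminal values $Y_n^{i,N}=\xi^{i,N}$, it reads
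\begin{equation}\label{eq:system}
Y_j^{i,N}=\bar Y_j^{i,N}+hf_j\Big(\Delta^i_{\le j},\bar Y_j^{i,N},Z_j^{i,N},\frac1N\sum_{i'=1}^N\delta_{\bar Y_j^{i',N}}\Big),
\end{equation}
with $\bar Y_j^{i,N}=\E_jY^{i,N}_{j+1}$ and $Z_j^{i,N}=h^{-1}\E_j[Y_{j+1}^{i,N}(\Delta^i_{j+1})^\top]$.

In continuous time we assume the following.
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item\label{C1} $X$ is a L\'evy process in $\R^p$ with $\Law(X_{1/n})\in\mathscr M_n$ for every $n$.
\item\label{C2} The maps $\xi(\omega)$ and $f(t,\omega,y,z,\mm)$, defined for c\`adl\`ag paths $\omega$ on $[0,1]$, are measurable and $L$-Lipschitz in each of $\omega,y,z,\mm$, for the uniform norm and $\W_2$. The generator depends on $\omega$ only through $\omega_{\cdot\wedge t}$, and $|\xi(0)|+|f(t,0,0,0,\delta_0)|\le L$.
\end{enumerate}
Condition \ref{C1} holds, for some $L$, for every centred L\'evy process with an exponential moment. In the augmented filtration $(\mathcal F_t)$ of $X$, consider
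\begin{equation}\label{eq:cont}
Y_t=\xi(X)+\int_t^1f\big(s,X,Y_s,Z_s,\Law(Y_s)\big)\ud s-(M_1-M_t),\qquad Z_t=\frac{\ud\langle M,X\rangle_t}{\ud t},
\end{equation}
where $M$ is a square-integrable martingale. The Kunita--Watanabe inequality gives $|Z_t|^2\ud t\le C\,\ud\mathrm{Tr}\langle M\rangle_t$, so the usual contraction argument yields a unique solution.

Evaluating $\xi$ and $f(jh,\cdot)$ on piecewise constant paths gives discrete data satisfying \ref{B2}. With $\underline t=h\lfloor t/h\rfloor$ and $X^h_t=X_{\underline t}$, the error made on the data is
\[
\varpi_n^2=\E|\xi(X)-\xi(X^h)|^2+\E\int_0^1\sup_{y,z,\mm}\big|f(t,X,y,z,\mm)-f(\underline t,X^h,y,z,\mm)\big|^2\ud t.
\]
We also fix $r_n\ge\sqrt h$ such that $\PP(|X_t|>r_n)\le r_n^2$ for $t\le h$. One may always take $r_n=Cn^{-1/4}$.

\begin{remark}\label{rem:set}
\begin{enumerate}
\item In \cite{PST2} the noise is a pair $(X^\circ,X^\natural)$, and the generator depends on $Zc$ and on a functional $\Gamma(U)$ of the jump integrand. Suppose the increments are stationary and the parameter $\Theta$ of $\Gamma$ does not depend on time. Then both quantities are fixed linear images of our $Z$, for $X=(X^\circ,X^\natural,\Theta\star\widetilde\mu)$. We need no predictable representation property.
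\item\label{rem:ii} Assume that $|f(t,\omega_{\cdot\wedge s},\cdot)-f(s,\omega,\cdot)|\le L\sqrt{t-s}$ for $s\le t$. If $X$ is a Brownian motion, then $\varpi_n$ and a suitable $r_n$ are $O(\sqrt{\log n/n})$.
\item\label{rem:iii} Under the same time regularity, let $X$ be general and let $\xi,f$ be Lipschitz for the Skorokhod distance. Then $\varpi_n\le Cn^{-1/16}$. Indeed, outside an event of probability $Cn^{-1/2}$, the jumps larger than $n^{-1/8}$ fall in distinct steps and none falls in the last. A time change of size $h$ moves them to the grid. The oscillation of the rest of $X$ over one step has fourth moment at most $Chn^{-1/4}$, so the largest oscillation is at most $Cn^{-1/16}$ in $\mathbb L^4$. The same applies to $X$ stopped at a grid point.
\end{enumerate}
\end{remark}

\section{Stability properties}\label{sec:stab}

From now on $0<\eps\le1$ and $\ell=\log(3n/\eps)$. The main result is the following.

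\begin{theorem}[Wasserstein stability of BSDEs]\label{thm:main}
Let $\xi,f$ satisfy \ref{B2}, with $f$ independent of the measure. Let $\nu^0,\nu^1\in\mathscr M_n$ satisfy $\W_1\big((\nu^0)^{\otimes n},(\nu^1)^{\otimes n}\big)\le\eps$. Then
\begin{equation}\label{eq:main}
\max_{j\le n}\ \sup_x\big|u_j^{\nu^0}(x)-u_j^{\nu^1}(x)\big|\le C\eps\ell^6.
\end{equation}
Moreover, the corresponding solutions of \eqref{eq:disc} satisfy
\begin{equation}\label{eq:mainZ}
h\sum_{j<n}\W_1\Big(\Law\big(\Delta^0_{\le j},\bar Y^0_j,Z^0_j\big),\Law\big(\Delta^1_{\le j},\bar Y^1_j,Z^1_j\big)\Big)\le C\eps\ell^6.
\end{equation}
\end{theorem}

\begin{proof}
Freezing the first $j$ steps at $x$ gives data of the same type with fewer steps. We may append steps on which $f=0$ and which $\xi$ ignores, and rescale $h$ by a factor of at most $2$. It therefore suffices to treat $j=0$ and $n=2^m$, with $L$ doubled and with
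\begin{equation}\label{eq:close}
\W_1\big((\nu^0)^{\otimes n},(\nu^1)^{\otimes n}\big)\le2\eps.
\end{equation}

Put $\nu^q=(1-q)\nu^0+q\nu^1$. Call $\alpha=\nu^q$ and $\beta=\nu^{q+\upsilon}$ \emph{neighbours} if $0<\upsilon\le\frac12\min\{q,1-q\}$. In that case
\begin{equation}\label{eq:neigh}
\tfrac12\alpha\le\beta\le\tfrac32\alpha,\qquad\beta\ge\upsilon(\nu^0+\nu^1).
\end{equation}
Define the one-step operators
\begin{equation}\label{eq:T}
\T_j^{\alpha,\nu}(x,\psi)=\nu\psi+hf_j(x,\alpha\psi,D_\alpha\psi).
\end{equation}
Let $u^{\alpha,\beta}$ be given by the recursion \eqref{eq:u} with the operators $\T_j^{\alpha,\beta}$. Thus the steps have law $\beta$, while the generator still uses $\alpha$. Propositions~\ref{prop:law} and~\ref{prop:gen} give
\[
|u_0^\alpha-u_0^{\alpha,\beta}|+|u_0^{\alpha,\beta}-u_0^\beta|\le C\eps\ell^{9/2}.
\]
A chain of at most $C\ell$ neighbours joins $q_0=\eps/(2n)$ to $1-q_0$. Since $u^{\nu^0}$ is $C$-Lipschitz, it satisfies the recursion for $\nu^{q_0}$ up to $Cq_0$ per step. Lemma~\ref{lem:apriori} with $a_j=Cnq_0$ gives $|u_0^{\nu^0}-u_0^{\nu^{q_0}}|\le C\eps$. The other end is symmetric, and \eqref{eq:main} follows.

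For \eqref{eq:mainZ}, add to the system a coordinate with terminal value $0$ and an arbitrary $1$-Lipschitz generator $\phi_j(x,y,z)$, where $y,z$ are the original coordinates. Its initial value is $h\sum_j\E\phi_j(\Delta_{\le j},\bar Y_j,Z_j)$. Apply \eqref{eq:main} and take the supremum over the $\phi_j$.
\end{proof}

\begin{remark}\label{rem:sharp}
Neither stationarity nor some control of the tails can be dropped. Let $p=d=1$, $\xi(x)=\Sigma x$ and $f=|z-1|$. Then $Z_j=h^{-1}\E\Delta_{j+1}^2$. Gaussian steps of variance $h$ give $Y_0=0$, while variances alternating between $2h$ and $0$ give $Y_0=1$; the distance between these walks tends to $0$. Likewise, steps equal to $\pm A$ with probability $h/(2A^2)$ each, and to $0$ otherwise, give $Y_0=0$. This walk is within $1/A$ of the zero walk, for which $Y_0=1$.
\end{remark}

\begin{corollary}[Stability of McKean--Vlasov equations]\label{cor:MV}
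Assume \ref{B2}, and let $\nu^0,\nu^1\in\mathscr M_n$ satisfy $\W_2\big((\nu^0)^{\otimes n},(\nu^1)^{\otimes n}\big)\le\eps$. Then \eqref{eq:main} and \eqref{eq:mainZ} hold.
\end{corollary}

\begin{proof}
As in \cite{DGGLN}, we freeze the laws $\mm_j^\iota=\Law(\bar Y_j^\iota)$, $\iota=0,1$. Theorem~\ref{thm:main} changes the walk while $\mm^0$ is kept. Lemma~\ref{lem:apriori} then changes $\mm^0$ into $\mm^1$. For $\mathsf d_j=\sup_x|u_j^{\nu^0}(x)-u_j^{\nu^1}(x)|$ we obtain
\[
\mathsf d_j^2\le C\eps^2\ell^{12}+Ch\sum_{i\ge j}\W_2^2(\mm_i^0,\mm_i^1).
\]
The value functions are $C$-Lipschitz, so $\W_2(\mm^0_i,\mm^1_i)\le\mathsf d_{i+1}+C\eps$. Gronwall's lemma gives \eqref{eq:main}. By Lemma~\ref{lem:apriori} and \eqref{eq:D}, the change of the frozen laws moves $(\bar Y,Z)$ by at most $C\eps\ell^6$ in $\mathbb L^2(\ud t\otimes\PP)$. This gives \eqref{eq:mainZ}.
\end{proof}

Let $\delta_N^2$ equal $N^{-1/2}$ if $d<4$, $N^{-1/2}\log(1+N)$ if $d=4$, and $N^{-2/d}$ if $d>4$.

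\begin{theorem}[Quantitative stability of backward propagation of chaos]\label{thm:chaos}
Assume \ref{B1}, \ref{C1} and \ref{C2}. Let $(\Delta^i,X^i)_{i\le N}$ be independent copies of any coupling of the walk with $X$ such that
\[
\big\|\max_{j\le n}|\Sigma\Delta_{\le j}-X_{jh}|\big\|_{\mathbb L^2}\le\eps.
\]
Let $(Y^{i,N},Z^{i,N})$ solve \eqref{eq:system}, let $(Y^i,Z^i)$ solve \eqref{eq:cont} with noise $X^i$, and put $e_N=\max_i\|\xi^{i,N}-\xi(\Delta^i)\|_{\mathbb L^2}$. Then, for every $i$,
\begin{multline*}
\big\|\max_{j\le n}|Y_j^{i,N}-Y^i_{jh}|\big\|_{\mathbb L^2}+\int_0^1\W_1\big(\Law(Z^{i,N}_{\lfloor nt\rfloor}),\Law(Z_t^i)\big)\ud t\\
\le C\big(\eps\ell^6+\varpi_n+r_n\log^2(3n)+\delta_N+e_N\big).
\end{multline*}
\end{theorem}

\begin{proof}
Follow Table~\ref{tab}. The first and last passages are Propositions~\ref{prop:chaos} and~\ref{prop:disc}. For the middle one, let $\Delta'$ be the increments of $X$ on the grid, with law $\nu'$. Corollary~\ref{cor:MV} bounds the distance between the laws of the integrands. Together with the Lipschitz property, it also gives the pathwise bound
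\[
|u_j^\nu(\Delta_{\le j})-u_j^{\nu'}(\Delta'_{\le j})|\le C\eps\ell^6+C\|\Delta-\Delta'\|.\qedhere
\]
\end{proof}

\begin{theorem}[Stability under a change of L\'evy process]\label{thm:levy}
Assume \ref{C2}. Let $X,X'$ satisfy \ref{C1}, and assume that $\varpi_n\le Ln^{-a}$ for both of them, for all $n$ and some $a>0$. Under any coupling with $\|\sup_t|X_t-X'_t|\|_{\mathbb L^2}\le\eps$, the solutions of \eqref{eq:cont}, each in its own filtration, satisfy
\[
\big\|\sup_{t\le1}|Y_t-Y'_t|\big\|_{\mathbb L^2}\le C_a\,\eps\log^6(3/\eps).
\]
\end{theorem}

\begin{proof}
Choose $n$ polynomial in $1/\eps$ so that $n^{-a}+n^{-1/4}\log^2(3n)\le C_a\eps$. By Proposition~\ref{prop:disc}, it suffices to compare the interpolations $\hat Y,\hat Y'$ defined in \eqref{eq:hat}. Their first terms are averages of $u_{j+1}$ at the block whose last step is $X_t-X_{jh}+B$, where $B$ has the law of $X_{(j+1)h-t}$, and likewise for $X'$. The two laws of $B$ are within $\eps$ in $\W_1$. By Corollary~\ref{cor:MV}, these terms differ by at most $C\eps\ell^6+C\sup_t|X_t-X'_t|$. The second terms are bounded by $h\max_j|\mathsf f_j|$, whose $\mathbb L^2$-norm is at most $C\sqrt h$ by \eqref{eq:bdd}.
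\end{proof}

Strong approximation theorems can now be inserted. We use two of them, as stated in \cite[Theorems 1 and 2]{Zai}. In both, $\mathsf D$ is the maximal distance between the partial sums of independent centred $\zeta_1,\dots,\zeta_n$ and those of suitably coupled independent Gaussian vectors with the same covariances.
\begin{itemize}[leftmargin=*]
\item (Zaitsev) If the $\zeta_j$ are copies of a vector with an exponential moment, then $\E\mathrm e^{c\mathsf D}\le(3n)^{c'}$, where $c,c'>0$ depend on its law.
\item (Sakhanenko) If the $\zeta_j$ are real and $\E|\zeta_j|^3\mathrm e^{|\zeta_j|/\rho}\le\rho\,\E\zeta_j^2$, then $\E\mathrm e^{c\mathsf D/\rho}\le1+\rho^{-1}(\sum_j\E\zeta_j^2)^{1/2}$, where $c>0$ is absolute.
\end{itemize}

\begin{corollary}\label{cor:rates}
\begin{enumerate}
\item Let the steps be copies of $\zeta/\sqrt n$, where $\zeta$ is centred and has an exponential moment. Let $X$ be the Brownian motion with the covariance of $\zeta$, and let the data be as in Remark~\ref{rem:set}.\ref{rem:ii}. For a suitable coupling, the bound of Theorem~\ref{thm:chaos} is $C_\zeta\big(n^{-1/2}\log^7(3n)+\delta_N+e_N\big)$.
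\item Let $p=1$ and $0<r\le1$. Obtain $X'$ from $X$ by replacing the compensated jumps of size at most $r$ by an independent Brownian motion of the same variance. For data as in Remark~\ref{rem:set}.\ref{rem:iii} and a suitable coupling, $\|\sup_t|Y_t-Y'_t|\|_{\mathbb L^2}\le Cr\log^7(3/r)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may take $n$ large and $r$ small. For (i), Zaitsev's theorem allows $\eps=C_\zeta n^{-1/2}\log n$. For (ii), sample the small-jump part on a uniform grid of $\lceil r^{-2}\rceil$ steps. After division by $r$, an increment is infinitely divisible with jumps at most $1$ and bounded variance. Hence $\E\cosh(2\zeta_j/r)-1\le C\E\zeta_j^2/r^2$, and Sakhanenko's condition holds with $\rho=Cr$. The oscillations between grid points, divided by $r$, have bounded exponential moments. So Theorem~\ref{thm:levy} applies with $\eps=Cr\log(3/r)$.
\end{proof}

The exponent $\frac12$ in (i) cannot be improved when $\zeta$ is not Gaussian: take $f=0$ and $\xi=X_1$, and look at the first step. Regarding (ii), deleting the small jumps costs their standard deviation \cite{LPS}, which is of order $r^{1-\beta_*/2}$ for stable-like jumps of index $\beta_*$. (The generators in \cite{LPS} may depend on the whole jump integrand.)

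We end with mean-field control in the weak formulation. Let $A\subset\{|a|\le L\}$ be a non-empty, compact, convex subset of $\R^p$ with $1+a\cdot y\ge0$ for $a\in A$ and $y$ in the supports of $\nu^0,\nu^1$. An adapted $A$-valued control defines the law $\PP^a=\prod_j(1+a_j\cdot\Delta_{j+1})\,\nu^{\otimes n}$. Let $c_j(x,a)$ be continuous, convex in $a$ and $L$-Lipschitz in $x$. Let $\mathcal G$ be any functional of the path law which is $L$-Lipschitz for $\W_1$; it need not be convex or differentiable. Put
\[
\mathcal C^\nu(a)=\E^a\Big[h\sum_jc_j(\Delta_{\le j},a_j)\Big],\qquad\mathcal V(\nu)=\inf_a\{\mathcal C^\nu(a)+\mathcal G(\PP^a)\}.
\]

\begin{corollary}[Stability of mean-field control]
For $\nu^0,\nu^1$ as in Theorem~\ref{thm:main}, we have $|\mathcal V(\nu^0)-\mathcal V(\nu^1)|\le C\eps\ell^6$.
\end{corollary}

\begin{proof}
By dynamic programming, $\inf_a\{\mathcal C^\nu(a)+\PP^a\xi\}=u_0^\nu[\xi]$, the value for the generator $\min_{a\in A}\{c_j(x,a)+za\}$ and the terminal condition $\xi$. Parametrize controls by $b_j=\mathsf L_ja_j$, where $\mathsf L_j=1+\sum_{i<j}b_i\cdot\Delta_{i+1}$ is the density process. The admissible $b$ form a bounded, closed, convex subset of $\mathbb L^2$. On it, $\PP^a\xi$ is affine and $\mathcal C^\nu$ is convex and continuous.

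Fix a control $a^0$ for $\nu^0$, with controlled law $\mathbb Q$. The Kantorovich--Rubinstein and minimax \cite{Sion} theorems give, with suprema over $L$-Lipschitz $\xi$,
\begin{align*}
\min_a\{\mathcal C^{\nu^1}(a)+L\W_1(\PP^a,\mathbb Q)\}&=\sup_\xi\{u_0^{\nu^1}[\xi]-\mathbb Q\xi\}\\
&\le\sup_\xi\{u_0^{\nu^0}[\xi]-\mathbb Q\xi\}+C\eps\ell^6\le\mathcal C^{\nu^0}(a^0)+C\eps\ell^6.
\end{align*}
Hence $\mathcal V(\nu^1)\le\mathcal V(\nu^0)+C\eps\ell^6$, and we conclude by symmetry.
\end{proof}

\section{Proofs of the theorems in Section~\ref{sec:stab}}\label{sec:proofs}

\subsection{Auxiliary results for Theorem~\ref{thm:main}: block schemes}

An operator $\T(x,\psi)$, defined for blocks $x$ of a given length and $\psi\in\mathbb L^2(\mu;\R^d)$, is called \emph{$(\mu,\tau)$-regular} if, with $\phi=\psi-\psi'$,
\begin{equation}\label{eq:reg}
|\T(x,\psi)-\T(x',\psi')-\mu\phi|\le C\big(\tau\|x-x'\|+\tau|\mu\phi|+\sqrt\tau\,\sd_\mu(\phi)\big).
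\end{equation}
If $\alpha\le2\nu$, then $\sd_\alpha(\phi)$ and $|\alpha\phi-\nu\phi|$ are at most $\sqrt2\sd_\nu(\phi)$. By \eqref{eq:D}, the operator \eqref{eq:T} is then $(\nu,h)$-regular.

A \emph{block scheme} with $K\le1/\tau$ stages consists of independent variables $e_0,\dots,e_{K-1}$, called the \emph{environment}, laws $\mu_j$ of blocks, and $(\mu_j,\tau)$-regular operators $\T_j$. Both $\mu_j$ and $\T_j$ depend measurably on $e_0,\dots,e_j$. Given the environment, the blocks $P_{j+1}\sim\mu_j$ are independent. For an $L$-Lipschitz $\xi$, put $w_K=\xi$ and
\[
v_j(x;y)=\text{the average of }w_{j+1}(xy)\text{ over }e_{j+1},\qquad w_j(x)=\T_j\big(x,v_j(x;\cdot)\big),
\]
with no averaging when $j=K-1$. In our applications, $\T_j(0,0)$ and the second moments of $\mu_j$ are bounded in the environment, so all these quantities are square integrable. Along the random path we abbreviate $v_j(y)=v_j(P_1\cdots P_j;y)$.

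\begin{lemma}\label{lem:scheme}
\begin{enumerate}
\item The functions $w_j$ and $v_j$ are $C$-Lipschitz.
\item Run $K'$ consecutive stages after a past $x$, with a terminal function $\psi$ of the new blocks. Take the expectation of the initial value, given any part of the environment disclosed by then. The resulting operator is $(\mu,K'\tau)$-regular, where $\mu$ is the corresponding conditional law of the new blocks. The constant does not depend on $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the difference of the values for two pasts $x,x'$, continued by the same random blocks. By \eqref{eq:reg}, Lemma~\ref{lem:apriori} applies with $a_j=\|x-x'\|$. This gives (i).

In (ii) the terminal value of $V$ is $\phi=\psi-\psi'$. Put $\tau'=K'\tau$ and $a=\|x-x'\|+|\mu\phi|$. Lemma~\ref{lem:apriori}, applied to $V-\mu\phi$, gives
\[
\E\max_j|V_j-\mu\phi|^2+\E\sum_j\sd_j(V_{j+1})^2\le C\big(\sd_\mu(\phi)^2+\tau'a^2\big).
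\]
By \eqref{eq:reg} and the Cauchy--Schwarz inequality,
\[
|\E V_0-\mu\phi|\le\E\sum_j|V_j-\E_jV_{j+1}|\le C\big(\tau'a+\sqrt{\tau'}\sd_\mu(\phi)\big).\qedhere
\]
\end{proof}

The next lemma is the main tool. The Lipschitz property alone would bound its left-hand side by $CKs^2$.

\begin{lemma}[Only the endpoint matters]\label{lem:key}
Let $s>0$. For each stage of a block scheme, let $\kappa_j$ be a measure on pairs of blocks, carried by $\{\|P-Q\|\le s\}$, with both marginals at most $\mu_j$. It may depend measurably on $e_0,\dots,e_j$, but not on the path. Then there are functions $\gamma_j:\R^p\to\R^d$, depending on $e_0,\dots,e_j$ and $P_1,\dots,P_j$, such that
\[
\E\sum_{j<K}\int\big|v_j(P)-v_j(Q)-\gamma_j(\Sigma Q-\Sigma P)\big|^2\ud\kappa_j\le Cs^2\log^3(2K).
\]
\end{lemma}

\begin{proof}
Average $\kappa_j$ with its transpose and put the missing mass on the diagonal. This gives a symmetric coupling $\Pi_j\ge\frac12\kappa_j$ of $\mu_j$ with itself, carried by the same set. Given the environment, draw independent pairs $(P_{j+1},Q_{j+1})\sim\Pi_j$. Let $\mathcal H_j$ be generated by $e_0,\dots,e_j$ and the first $j$ pairs.

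\emph{Step 1: a perturbed scheme.} Let $[P,Q]$ be the block $\frac12(P+Q)$ with $\frac12(\Sigma P-\Sigma Q)$ added to its last step. It has the same sum as $P$ and lies within $s/2$ of it. Errors therefore do not accumulate: $\widetilde{\mathbf P}_j=[P_1,Q_1]\cdots[P_j,Q_j]$ is within $s/2$ of $\mathbf P_j=P_1\cdots P_j$. Moreover, $[Q,P]$ is obtained from $[P,Q]$ by adding $\eta=\Sigma Q-\Sigma P$ to the last step.

For $\zeta\in(\R^p)^K$, let $x\boxplus\zeta$ be obtained by adding $\zeta_i$ to the last step of the $i$-th block of $x$, for each $i$. Then $\|x\boxplus\zeta-x\|\le\|\zeta\|$. Define
\[
\tilde w_K^\zeta(x)=\xi(x\boxplus\zeta),\qquad
\tilde w_j^\zeta(x)=\T_j\Big(x\boxplus\zeta,\ y\mapsto\E\big[\tilde w^\zeta_{j+1}(x[P,Q])\,\big|\,P=y\big]\Big),
\]
where $(P,Q)\sim\Pi_j$ and the expectation also averages $e_{j+1}$. Write $\eta^{(i)}$ for the sequence with $\eta$ in position $i$ and $0$ elsewhere. Backward induction on $j$ shows that
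\begin{equation}\label{eq:shift}
\tilde w_j^\zeta(x\boxplus\eta^{(i)})=\tilde w_j^{\zeta+\eta^{(i)}}(x),\qquad i\le j.
\end{equation}
By \eqref{eq:reg}, Lemma~\ref{lem:apriori} applies in the filtration $(\mathcal H_j)$ to $V_j^\zeta=\tilde w_j^\zeta(\widetilde{\mathbf P}_j)-w_j(\mathbf P_j)$, with $a_j=s+\|\zeta\|$. Let $\varrho_j^\zeta(P,Q)$ be the average of $V^\zeta_{j+1}$ over $e_{j+1}$ when the new pair is $(P,Q)$. We obtain
\begin{equation}\label{eq:rho}
\E\sum_j\sd_{\Pi_j}(\varrho_j^\zeta)^2\le C(s+\|\zeta\|)^2.
\end{equation}
By \eqref{eq:shift}, for every $\zeta$,
\begin{equation}\label{eq:id}
v_j(P)-v_j(Q)=\varrho_j^\zeta(Q,P)-\varrho_j^{\zeta+\eta^{(j+1)}}(P,Q).
\end{equation}

\emph{Step 2: a small random $\zeta$ which absorbs every shift.} Let $k=\lceil\log_2K\rceil$. Attach independent Gaussian vectors $G_I$ with covariance $(k+1)s^2\mathrm{Id}$ to the dyadic intervals $I$ of $\{1,\dots,2^k\}$. Define $\zeta$ by $\zeta_1+\dots+\zeta_i=\sum_{I\ni i}G_I$. The Gaussian maximal inequality gives $\E_G\|\zeta\|^2\le C(k+1)^3s^2$.

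The set $\{j+1,\dots,2^k\}$ is a disjoint union of at most $k+1$ dyadic intervals. Adding $\eta$ to the corresponding $G_I$ adds $\eta^{(j+1)}$ to $\zeta$. For $|\eta|\le s$, the likelihood ratio $\Lambda_j^\eta$ of this translation satisfies $\E_G(\Lambda_j^\eta)^2\le\mathrm e$. Averaging \eqref{eq:id} over $G$ gives
\[
v_j(P)-v_j(Q)=\E_G\big[\varrho_j^\zeta(Q,P)-\Lambda_j^\eta\,\varrho_j^\zeta(P,Q)\big].
\]
Set $\gamma_j(\eta)=\E_G[(1-\Lambda_j^\eta)\,\Pi_j\varrho_j^\zeta]$. Subtracting it centres both occurrences of $\varrho_j^\zeta$. The Cauchy--Schwarz inequality and the symmetry of $\Pi_j$ yield
\[
\int|v_j(P)-v_j(Q)-\gamma_j(\eta)|^2\ud\Pi_j\le2(1+\mathrm e)\,\E_G\sd_{\Pi_j}(\varrho_j^\zeta)^2.
\]
Sum over $j$ and use \eqref{eq:rho}. Finally, average $\gamma_j$ over $Q_1,\dots,Q_j$, given $\mathbf P_j$ and $e_0,\dots,e_j$. By Jensen's inequality this preserves the bound.
\end{proof}

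\subsection{Auxiliary results for Theorem~\ref{thm:main}: couplings}

Until the end of Subsection~\ref{sub:gen} we have $n=2^m$, \eqref{eq:close} holds, and $\alpha,\beta$ are neighbours. A \emph{hybrid} is a mixture of products of $\nu^0$ and $\nu^1$, with at most $n$ factors.

\begin{lemma}\label{lem:hybrid}
Two hybrids of the same length are within $4\eps$ in $\W_1$.
\end{lemma}

\begin{proof}
It suffices to couple a single product with the pure $\nu^0$-walk at cost $2\eps$. At the positions carrying $\nu^1$, use the successive pairs of steps of an optimal coupling in \eqref{eq:close}. At the other positions, use equal steps. The partial sums of the difference are then among those of the optimal coupling.
\end{proof}

Couplings of hybrids can thus be taken as mixtures of finitely many fixed couplings. In particular, the constructions below are measurable in the mixture weights.

A small mean distance allows rare large displacements. The next lemma shows that, for independent blocks, almost all of these can be spread over typical blocks.

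\begin{lemma}\label{lem:dec}
Let $K=1/\tau$ divide $n$. Let $\mu^+,\mu^-$ be laws of blocks of $\tau n$ steps in $\R^p$ or $\R^{2p}$. Suppose that the concatenations of $K$ independent copies satisfy the exponential bound in \eqref{eq:mom} and are within $C\eps$ in $\W_1$. Then $\mu^+$ and $\mu^-$ have a coupling
\[
\pi=\sum_{s\in\mathscr S}\frac{C\eps}s\,\kappa_s+\kappa_*
\]
with the following properties. The set $\mathscr S$ has at most $C\ell$ elements and does not depend on $\mu^\pm$. The measure $\kappa_s$ is carried by $\{\|P-Q\|\le s\}$, and its marginals are at most $\mu^+$ and $\mu^-$. Finally,
\begin{equation}\label{eq:bad}
\int\|P-Q\|\,(1+\|P\|+\|Q\|)\,\ud\kappa_*\le C\eps\tau\ell^3.
\end{equation}
\end{lemma}

\begin{proof}
Couple $P_1\cdots P_K$ with $Q_1\cdots Q_K$ so that $\mathsf d=\max_j\|P_j-Q_j\|$ has mean at most $\eps'=C\eps$. Let $\pi$ be the law of $(P_U,Q_U)$, with $U$ uniform and independent. Put $s_i=2^i\eps'$ for $1\le i\le i_*$, where $i_*\le C\ell$ is such that $s_{i_*}\ge n/\eps$. Let $E_i$ be the event that $s_i$ is the smallest of these numbers with $\mathsf d\le s_i$. Then $\PP(E_i)\le p_i:=2^{1-i}$. Let $\pi_i$ be the part of $\pi$ coming from $E_i$.

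Let $B$ be the set where the first marginal of $\pi_i$ has density greater than $4p_i$ with respect to $\mu^+$, and let $b=\mu^+(B)$. The number $\mathsf N$ of indices with $P_j\in B$ is binomial, so $\E\mathrm e^{\mathsf N}\le\mathrm e^{2Kb}$. With $c=2Kb+\log(1/p_i)$,
\[
4p_ib\le\pi_i(P\in B)=\tau\E[\mathsf N\mathbf 1_{E_i}]\le\tau\big(p_ic+\E\mathrm e^{\mathsf N-c}\big)\le2p_ib+\tau p_i\log(\mathrm e/p_i).
\]
Hence $\pi_i(P\in B)\le2\tau p_i\log(\mathrm e/p_i)$. Argue likewise for the second marginal. After removing a part of mass at most $Cp_i\tau\ell$, the measure $\pi_i$ becomes $4p_i\kappa_{s_i}=(8\eps'/s_i)\kappa_{s_i}$, with $\kappa_{s_i}$ as required.

By the exponential bound, $1+\|P\|+\|Q\|$ has integral at most $Cp_i\tau\ell^2$ over the removed part. That part therefore contributes at most $Cs_ip_i\tau\ell^2\le C\eps\tau\ell^2$ to \eqref{eq:bad}. The event $\{\mathsf d>s_{i_*}\}$ contributes at most $C\eps/n$, by Markov's inequality and the bound on third moments.
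\end{proof}

\subsection{Auxiliary results for Theorem~\ref{thm:main}: changing the law of the steps}

For $0\le k\le m$, let $\mathscr D_k$ be the partition of $\{1,\dots,n\}$ into $2^k$ equal intervals. Denote by $J^-,J^+$ the left and right halves of $J$. Attach to the dyadic intervals independent variables $g_I$ with density $\frac12\mathrm e^{-|g|}$. For $\theta\in\R$, put
\[
\vartheta_I=\theta+\sum_{J\supsetneq I}g_J.
\]
Given all the $g_I$, the steps are independent. Step $j$ has law $\nu=\beta$ if $\vartheta_{\{j\}}+g_{\{j\}}>0$, and law $\nu=\alpha$ otherwise. Each $g_I$ is disclosed just before the first step of $I$, longer intervals first. With the operators $\T_j^{\alpha,\nu}$, this is a block scheme whose blocks are single steps. Let $\Phi(\theta)=\E w_0$.

Let $\mathcal F_I$ be the information available just before $g_I$ is disclosed, and let $P_I$ be the block of steps in $I\in\mathscr D_k$. Its law given $\mathcal F_I$ is a hybrid $\mu_k^{\vartheta_I}$. Let $\psi_I(y)$ be the value at the end of $I$, before any further disclosure, when $P_I=y$. The variables $g_{I'}$ with $I'\subset I$ do not affect later steps. Hence $\psi_I$ is an $\mathcal F_I$-measurable function, and it is $C$-Lipschitz.

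Fix $k<m$, put $\tau=2^{-k-1}$, and let $J\in\mathscr D_k$. Given $\mathcal F_{J^-}$, the two halves of $P_J$ are independent with the same law $\mu=\mu_{k+1}^{\vartheta_J+g_J}$. We have
\begin{equation}\label{eq:halves}
\psi_{J^+}(y)=\psi_J(P_{J^-}y),\qquad\psi_{J^-}(y)=\mu\psi_J(y\,\cdot)+H_J(y),
\end{equation}
where the second identity defines $H_J$. Lemma~\ref{lem:scheme}, applied on $J^+$, gives
\begin{equation}\label{eq:H}
|H_J(y)-H_J(y')|\le C\tau\|y-y'\|+C\sqrt\tau\,\sd_\mu\big(\psi_J(y\,\cdot)-\psi_J(y'\,\cdot)\big)\le C\sqrt\tau\,\|y-y'\|.
\end{equation}

By the same lemma, grouping the steps along $\mathscr D_k$ gives a block scheme. Its environment consists of the $g_I$ of level at most $k$, its block laws are $\mu\otimes\mu$, and its functions $v_j$ are the $\psi_J$. For each $J$, let $\kappa$ be a measure on pairs of half-blocks which depends only on the disclosed environment, is carried by $\{\|P-Q\|\le s\}$, and has marginals at most $2\mu$. Consider the images of $\kappa\otimes\mu$ under $(P,Q,y)\mapsto(Py,Qy)$ and $(P,Q,y)\mapsto(yP,yQ)$. Lemma~\ref{lem:key} applies to one quarter of their sum. It gives, \emph{with the same $\gamma_J$ in both lines},
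\begin{equation}\label{eq:two}
\begin{aligned}
\psi_J(Py)-\psi_J(Qy)&=\gamma_J(\Sigma Q-\Sigma P)+\rr^-(P,Q,y),\\
\psi_J(yP)-\psi_J(yQ)&=\gamma_J(\Sigma Q-\Sigma P)+\rr^+(P,Q,y),
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:omega}
\omega_J^2:=s^{-2}\iint\big(|\rr^-|^2+|\rr^+|^2\big)\ud\kappa\,\ud\mu\qquad\text{satisfies}\qquad\E\sum_{J\in\mathscr D_k}\omega_J^2\le C\ell^3.
\end{equation}

\begin{proposition}\label{prop:law}
We have $|u_0^\alpha-u_0^{\alpha,\beta}|\le C\eps\ell^{9/2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the derivative of the law.} The laws $\mu_k^\vartheta$ are finite mixtures, and their weights have Lipschitz derivatives in $\vartheta$. Put $\lambda_k^\vartheta=\partial_\vartheta\mu_k^\vartheta$. Integration by parts in $g_I$ gives
\begin{equation}\label{eq:score}
\lambda_k^\vartheta=\tfrac12(\mu^+-\mu^-),\qquad\mu_k^\vartheta=\tfrac12(\mu^++\mu^-),
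\end{equation}
where $\mu^\pm$ is the law of the block given $\pm g_I>0$. These are hybrids. By Lemma~\ref{lem:hybrid}, the variables $b_I=\lambda_k^{\vartheta_I}\psi_I$ satisfy $|b_I|\le C\eps$.

We may instead differentiate the two halves. With $\lambda=\lambda_{k+1}^{\vartheta_J+g_J}$, the signed measure $\lambda_k^{\vartheta_J}$ is the average over $g_J$ of $\lambda\otimes\mu+\mu\otimes\lambda$. By \eqref{eq:halves},
\begin{equation}\label{eq:b}
b_J=\E\big[b_{J^-}+b_{J^+}-\lambda H_J\,\big|\,\mathcal F_J\big].
\end{equation}

\emph{Step 2: linearization.} Let $V_j$ be the difference between the values for the parameters $\theta+\delta$ and $\theta$, just before $g_{\{j+1\}}$ is disclosed. Both are evaluated along the path with parameter $\theta$. Let $\phi$ be the difference of the two functions $\psi_{\{j+1\}}$, and let $\nu_j\ge\alpha/2$ be the law of $\Delta_{j+1}$ given $\mathcal F_{\{j+1\}}$.

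Since $f_j$ is Lipschitz, $h$ times the difference of the generators equals $\int(hA_0+\sum_{c\le p}y_cA_c)\phi(y)\,\alpha(\ud y)$, for $\mathcal F_{\{j+1\}}$-measurable $d\times d$ matrices $A_c$ bounded by $C$. Put
\[
\Xi_j(y)=\frac{\ud\alpha}{\ud\nu_j}(y)\Big(hA_0+\sum_{c=1}^py_cA_c\Big),\qquad\text{so that}\quad|\nu_j\Xi_j|+\nu_j|\Xi_j|^2\le Ch.
\]
Backward induction gives $\sup|\phi|=O_n(\delta)$. Consequently,
\[
V_j=\E\big[(\mathrm{Id}+\Xi_j(\Delta_{j+1}))V_{j+1}\,\big|\,\mathcal F_{\{j+1\}}\big]+\delta\,b_{\{j+1\}}+O_n(\delta^2),\qquad V_n=0.
\]
Define $R_0=\mathrm{Id}$ and $R_{j+1}=R_j(\mathrm{Id}+\Xi_j(\Delta_{j+1}))$. Write $R_I$ for the value of $R$ just before the first step of $I$; it is $\mathcal F_I$-measurable. Then
\begin{equation}\label{eq:Phi}
\Phi(\theta+\delta)-\Phi(\theta)=\delta B_m+O_n(\delta^2),\qquad B_k:=\E\sum_{I\in\mathscr D_k}R_Ib_I.
\end{equation}
The bounds on $\Xi_j$ give $\E|R_J|^2\le C$ and
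\begin{equation}\label{eq:R}
\big|\E[R_{J^+}-R_J\,|\,\mathcal F_{J^-}]\big|\le C\tau|R_J|,\qquad\E\big[|R_{J^+}-R_J|^2\,|\,\mathcal F_{J^-}\big]\le C\tau|R_J|^2.
\end{equation}

\emph{Step 3: from one level to the next.} We have $|B_0|\le C\eps$. By \eqref{eq:b} and $R_{J^-}=R_J$,
\begin{equation}\label{eq:tele}
B_{k+1}-B_k=\E\sum_{J\in\mathscr D_k}\big[R_J\,\lambda H_J+(R_{J^+}-R_J)\,b_{J^+}\big].
\end{equation}
Write $\lambda=\frac12(\mu^+-\mu^-)$ as in \eqref{eq:score}. Products of hybrids are hybrids, so Lemma~\ref{lem:dec} applies to $\mu^\pm$. Thus $\lambda\phi=\frac12\int(\phi(P)-\phi(Q))\,\ud\pi$ for Lipschitz $\phi$. Each $\kappa_s$ has marginals at most $2\mu$ and depends only on $\vartheta_J+g_J$. So \eqref{eq:two} and \eqref{eq:omega} hold for it, with quantities $\omega_{J,s}$.

The term $\gamma_J$ does not depend on $y$, and disappears from any standard deviation in $y$. The first line of \eqref{eq:two}, together with \eqref{eq:H} and \eqref{eq:bad}, therefore gives
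\[
|\lambda H_J|\le C\eps\Big(\tau\ell+\sqrt\tau\sum_s\omega_{J,s}+\tau^{3/2}\ell^3\Big).
\]
The second line shows that the standard deviation of $b_{J^+}=\lambda\psi_J(P_{J^-}\,\cdot)$, given $\mathcal F_{J^-}$, is at most $C\eps(\sum_s\omega_{J,s}+\tau\ell^3)$. Insert these bounds, $|b_{J^+}|\le C\eps$ and \eqref{eq:R} into \eqref{eq:tele}:
\[
|B_{k+1}-B_k|\le C\eps\,\E\sum_J|R_J|\Big(\tau\ell+\sqrt\tau\sum_s\omega_{J,s}+\tau^{3/2}\ell^3\Big)\le C\eps\big(\ell^{5/2}+\sqrt\tau\,\ell^3\big).
\]
The last step uses the Cauchy--Schwarz inequality, \eqref{eq:omega} and $\E\sum_J\tau|R_J|^2\le C$. Summing over $k$ gives $|B_m|\le C\eps\ell^{7/2}$, uniformly in $\theta$ and $\delta$. By \eqref{eq:Phi}, the function $\Phi$ is Lipschitz with constant $C\eps\ell^{7/2}$.

\emph{Step 4: the endpoints.} For $\theta=-\Theta$ we have $\nu_j=\alpha+F_j(\beta-\alpha)$ with $0\le F_j\le1$. Since $\E\mathrm e^{g_I/2}=4/3$, Markov's inequality gives $\E F_j\le\mathrm e^{-\Theta/2}(4/3)^{m+1}$. This is at most $(\eps/n)^2$ for $\Theta=C\ell$. Lemma~\ref{lem:apriori} with $a_j=CnF_j$ yields $|\Phi(-\Theta)-u_0^\alpha|\le C\eps$. In the same way $|\Phi(\Theta)-u_0^{\alpha,\beta}|\le C\eps$, and the claim follows.
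\end{proof}

\subsection{Auxiliary results for Theorem~\ref{thm:main}: changing the generator}\label{sub:gen}

\begin{proposition}\label{prop:gen}
We have $|u_0^{\alpha,\beta}-u_0^\beta|\le C\eps\ell^{9/2}$.
\end{proposition}

\begin{proof}
Now the steps are i.i.d.\ with law $\beta$, there is no environment, and the $\psi_I$ are built from $u^\beta$. The relations \eqref{eq:halves}--\eqref{eq:omega} hold as before, with $\mu=\beta^{\otimes\tau n}$. We claim that
\begin{equation}\label{eq:claim}
h\,\E\sum_j\big|(D_\beta-D_\alpha)\psi_{\{j\}}\big|^2\le C\eps^2\ell^9.
\end{equation}
Also $|(\beta-\alpha)\psi_{\{j\}}|\le C\eps$. Given the claim, the proposition follows from Lemma~\ref{lem:apriori}, applied to $u^\beta-u^{\alpha,\beta}$ along the walk.

\emph{Step 1: marks.} By \eqref{eq:neigh}, we may give each step a mark $\chi\in\{1,-1,0\}$, with probabilities $\upsilon,\upsilon,1-2\upsilon$. Given the mark, the step has law $\nu^1$, law $\nu^0$, or a fixed mixture of the two, respectively. For a marked block $P$ of $\tau n$ steps, put $\nn_P=\sum_j\chi_jP_j$ and
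\[
\Z\phi=\E[\phi(P)\,\nn_P^\top],\qquad z_I=\Z\psi_I/\tau\quad\text{for }|I|=\tau n.
\]
For a single step, $z_{\{j\}}=(D_\beta-D_\alpha)\psi_{\{j\}}$.

Let $\mu^\pm$ be the law of the block $(P_j,\pm\chi_jP_j)_j$ in $\R^{2p}$. For $n$ steps, these laws are within $C\eps$ in $\W_1$. Indeed, give a second block $Q$ the marks $-\chi$. Use equal steps where $\chi=0$, and couple as in Lemma~\ref{lem:hybrid}, separately on $\{\chi=1\}$ and on $\{\chi=-1\}$. Then $(Q_j,\chi_jQ_j)_j$ has law $\mu^-$, and both of its components are close to those of $(P_j,\chi_jP_j)_j$.

Lemma~\ref{lem:dec} now provides a coupling $\pi$ for each dyadic $\tau$. We write $P,Q$ for the first components of the coupled blocks, and $\nn_P,\nn_Q$ for the sums of their second components. The latter are centred, so
\begin{equation}\label{eq:Z}
2\Z\phi=\int\big(\phi(P)-\phi(Q)\big)\nn_P^\top\,\ud\pi+\int\big(\phi(Q)-\mu\phi\big)(\nn_P-\nn_Q)^\top\ud\pi.
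\end{equation}
By \eqref{eq:bad}, $\kappa_*$ contributes at most $C\Lip(\phi)\eps\tau\ell^3$. By \eqref{eq:mom}, each term $(C\eps/s)\kappa_s$ contributes at most $C\Lip(\phi)\eps\sqrt\tau$. Hence
\begin{equation}\label{eq:Zb}
|\Z\phi|\le C\Lip(\phi)\,\eps\sqrt\tau\,\ell^3.
\end{equation}

\emph{Step 2: the two halves give almost the same value.} Let $J\in\mathscr D_k$ and $\tau=2^{-k-1}$. Put $\phi_y^-=\psi_J(\cdot\,y)$ and $\phi_y^+=\psi_J(y\,\cdot)$. We show that there are $\mathcal F_J$-measurable $c_J$ and $\Omega_J$ such that, for both signs,
\begin{equation}\label{eq:c}
\big\|\Z\phi_y^\pm-c_J\big\|_{\mathbb L^2(\mu(\ud y))}\le C\eps\sqrt\tau\,\Omega_J,\qquad\E\sum_{J\in\mathscr D_k}\Omega_J^2\le C\ell^7.
\end{equation}

In the first integral of \eqref{eq:Z}, apply \eqref{eq:two} to the projection of each $\kappa_s$ on the first components. The term $\gamma_J$ contributes a quantity which depends neither on $y$ nor on the sign. By the Cauchy--Schwarz inequality and \eqref{eq:mom}, the remainders contribute at most $C\eps\sqrt\tau\sum_s\omega_{J,s}$ in $\mathbb L^2(\mu(\ud y))$.

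In the second integral, write $\phi(Q)-\mu\phi=\int(\phi(Q)-\phi(Q'))\,\mu(\ud Q')$. Let $\sigma$ run through $\sqrt\tau,2\sqrt\tau,4\sqrt\tau,\dots$, up to the first value that is at least $1$. Let $A_\sigma$ be the set of pairs for which $\sigma$ is the smallest of these numbers with $\|Q-Q'\|\le\sigma$. By \eqref{eq:mom}, $\mu^{\otimes2}(A_\sigma)\le C\tau/\sigma^2$. Apply \eqref{eq:two} to the restriction of $\mu^{\otimes2}$ to $A_\sigma$, and denote the resulting objects by $\gamma_{J,\sigma}$ and $\omega'_{J,\sigma}$. Put $\Gamma_J(Q,Q')=\gamma_{J,\sigma}(\Sigma Q'-\Sigma Q)$ on $A_\sigma$, and $\Gamma_J=0$ on the remaining pairs. For those pairs, $\|Q-Q'\|\le\|Q-Q'\|^2$. The Cauchy--Schwarz inequality on each $A_\sigma$ gives
\[
\Big\|\iint\big|\phi_y^\pm(Q)-\phi_y^\pm(Q')-\Gamma_J(Q,Q')\big|\,\mu(\ud Q)\mu(\ud Q')\Big\|_{\mathbb L^2(\mu(\ud y))}\le C\sqrt\tau\sum_\sigma\omega'_{J,\sigma}+C\tau.
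\]
Under $\kappa_s$ we have $|\nn_P-\nn_Q|\le s$, and the marginal of $Q$ is at most $\mu$. For each $s$, the term $\Gamma_J$ therefore contributes a quantity independent of $y$ and of the sign, and the rest is at most $C\eps$ times the last display.

Adding the contribution of $\kappa_*$, we obtain \eqref{eq:c} with
\[
\Omega_J=\sum_s\omega_{J,s}+\ell\sum_\sigma\omega'_{J,\sigma}+\sqrt\tau\,\ell^3.
\]
The bound on $\E\sum_J\Omega_J^2$ follows from \eqref{eq:omega}, since both sums have at most $C\ell$ terms.

\emph{Step 3: conclusion.} By \eqref{eq:halves} and the additivity of $\nn$,
\begin{gather*}
\tau z_{J^+}=\Z\phi_y^+\big|_{y=P_{J^-}},\qquad\tau z_{J^-}=\int\Z\phi_y^-\,\mu(\ud y)+\Z H_J,\\
2\tau z_J=\int\big(\Z\phi_y^-+\Z\phi_y^+\big)\mu(\ud y).
\end{gather*}
By \eqref{eq:H} and \eqref{eq:Zb}, $|\Z H_J|\le C\eps\tau\ell^3$. Hence \eqref{eq:c} gives
\[
\E\sum_{J\in\mathscr D_k}\tau\big(|z_{J^-}-z_J|^2+|z_{J^+}-z_J|^2\big)\le C\eps^2\ell^7.
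\]
View $(z_I)_{I\in\mathscr D_k}$ as a step process on $[0,1]$. Consecutive levels differ by at most $C\eps\ell^{7/2}$ in $\mathbb L^2(\ud t\otimes\PP)$. At level $0$ the process is at most $C\eps\ell^3$, by \eqref{eq:Zb}. There are $m\le C\ell$ levels, so \eqref{eq:claim} follows.
\end{proof}

\subsection{Auxiliary results for Theorems~\ref{thm:chaos} and~\ref{thm:levy}}

Assume \ref{B1} and \ref{C2}. To distinguish it from the solution of \eqref{eq:cont}, denote the solution of \eqref{eq:disc} by $(\mathsf Y,\bar{\mathsf Y},\mathsf Z)$, and the value of its generator by $\mathsf f_j$. Lemma~\ref{lem:apriori}, with Gronwall's lemma for the measure argument, gives
\begin{equation}\label{eq:bdd}
\E\max_j|\mathsf Y_j|^2+h\,\E\sum_j|\mathsf f_j|^2\le C.
\end{equation}
Since the value functions are $C$-Lipschitz, it follows that $|\bar{\mathsf Y}_j|\le C(1+\|\Delta\|)$. The next estimate is the usual synchronous coupling argument, as in \cite{LT,PST1}.

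\begin{proposition}[Uniform propagation of chaos]\label{prop:chaos}
Let $(\mathsf Y^i,\mathsf Z^i)$ solve \eqref{eq:disc} with steps $\Delta^i$. Then
\[
\E\max_j|Y_j^{i,N}-\mathsf Y_j^i|^2+h\,\E\sum_j|Z_j^{i,N}-\mathsf Z_j^i|^2\le C(\delta_N^2+e_N^2).
\]
\end{proposition}

\begin{proof}
By independence, $\mathsf Y^i$ also solves its equation in the joint filtration. Let $a_j$ be the $\W_2$-distance between the empirical measure of $(\bar{\mathsf Y}_j^i)_{i\le N}$ and $\Law(\bar{\mathsf Y}_j)$. These variables are i.i.d.\ with bounded fifth moments, so $\E a_j^2\le C\delta_N^2$ by \cite[Theorem 1]{FG}. The differences $V^i=Y^{i,N}-\mathsf Y^i$ satisfy the hypothesis of Lemma~\ref{lem:apriori} with $\tau=h$, and with $a_j$ replaced by
\[
a_j+\Big(\frac1N\sum_{i'}|\E_jV^{i'}_{j+1}|^2\Big)^{1/2}.
\]
Apply the lemma first to the vector $N^{-1/2}(V^i)_{i\le N}$, and then to each $V^i$. The integrands are bounded as in \eqref{eq:D}.
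\end{proof}

Assume in addition \ref{C1}, and let the steps be the increments of $X$. For $jh\le t\le(j+1)h$, set
\begin{equation}\label{eq:hat}
\hat Y_t=\E[\mathsf Y_{j+1}\,|\,\mathcal F_t]+\big((j+1)h-t\big)\,\mathsf f_j.
\end{equation}
In particular, $\hat Y_{jh}=\mathsf Y_j$.

\begin{proposition}[Time discretization]\label{prop:disc}
The solution of \eqref{eq:cont} satisfies
\[
\E\sup_t|Y_t-\hat Y_t|^2+\E\int_0^1|Z_t-\mathsf Z_{\lfloor nt\rfloor}|^2\ud t\le C\big(\varpi_n^2+r_n^2\log^4(3n)\big).
\]
\end{proposition}

\begin{proof}
The process $\hat Y$ solves an equation of the form \eqref{eq:cont}, with terminal value $\xi(X^h)$, generator $\mathsf f_{\lfloor nt\rfloor}$ and some integrand $\hat Z$. It\^o's formula for $|Y-\hat Y|^2$ and the Kunita--Watanabe, Gronwall and Doob inequalities bound the left-hand side by
\[
C\varpi_n^2+C\,\E\int_0^1\big(|\hat Y_t-\bar{\mathsf Y}_{\lfloor nt\rfloor}|^2+|\hat Z_t-\mathsf Z_{\lfloor nt\rfloor}|^2\big)\ud t.
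\]
By \eqref{eq:bdd} and the Lipschitz property, the first term of the integral contributes at most $Ch\le Cr_n^2$.

For the second term, put $\psi_j=u_{j+1}(\Delta_{\le j}\,\cdot)$ and fix $t\in[0,h)$. Let $A,A',B$ be independent, with $A,A'$ distributed as $X_t$ and $B$ as $X_{h-t}$. Given the increment of a L\'evy process over an interval, the conditional mean of its increment over a subinterval is proportional to the length; this is the harness property \cite{MY}. It gives
\[
\hat Z_{jh+t}=\mathfrak z_j(X_{jh+t}-X_{jh}),\qquad\mathfrak z_j(a)=\frac{\E_B[\psi_j(a+B)B^\top]}{h-t},\qquad\E_A\mathfrak z_j(A)=\mathsf Z_j.
\]
Since $\psi_j$ is $C$-Lipschitz, $|\mathfrak z_j|\le C$.

Freeze the measure argument, and apply Lemma~\ref{lem:key} with single steps as blocks, $s=2r_n$, and $\kappa_j$ the law of $(A+B,A'+B)$ on the event $\{|A-A'|\le s\}$. Then
\[
\psi_j(A+B)-\psi_j(A'+B)=\gamma_j(A'-A)+\rr_j.
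\]
Since $\E B=0$, the term $\gamma_j$ disappears from $\mathfrak z_j(A)-\mathfrak z_j(A')$. On this event, therefore,
\[
|\mathfrak z_j(A)-\mathfrak z_j(A')|^2\le\frac{C\,\E_B|\rr_j|^2}{h-t}.
\]
The complementary event has probability at most $2r_n^2$. Hence
\[
\sum_j\E|\hat Z_{jh+t}-\mathsf Z_j|^2\le C\min\Big\{n,\ \frac{r_n^2\log^3(2n)}{h-t}\Big\}+Cnr_n^2.
\]
Integrate over $t\in[0,h)$, using the first term of the minimum when $h-t<h^2$. The result is at most $Cr_n^2\log^4(3n)$.
\end{proof}

\end{document}
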